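\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\av}{av}

\begin{document}
\title{Canonical heights of log curves of any genus and the Hurwitz zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andreasson and Berman expressed the canonical height of the projective line with three weighted points in terms of the Hurwitz zeta function. We extend their formula to all K-stable log curves over a number field whose log canonical degree is non-zero. The genus, the number and position of the points and the real weights are arbitrary, and the log Fano case is included. Besides periods and contributions from the finite places, the formula contains one Hurwitz zeta term for each vertex of a trivalent graph and the logarithm of an explicit determinant built from hypergeometric series. The series for this logarithm is shown to converge, as an iterated sum, however far the curve is from the boundary of the moduli space. The geometric input is that every constant curvature surface with cone angles less than $2\pi$ can be reduced to three-pointed spheres by cutting along closed curves of constant geodesic curvature. When all weights exceed $1/2$ the convergence is absolute and the height is the maximum of an explicit function.
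\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over a number field $\F$, with distinct $\F$-points $p_1,\dots,p_m$, where $2g-2+m>0$. Set
\[
\Delta=\sum_i w_ip_i,\qquad 0<w_i\le1,\qquad \theta_i=1-w_i,\qquad V=2g-2+\sum_i w_i .
\]
We assume that $V\ne0$ and that $(X,\Delta)$ is K-stable. This is no restriction if $V>0$. If $V<0$, then $g=0$ and the condition is that $w_i<\sum_{j\ne i}w_j$ for all $i$. Let $\pm$ be the sign of $V$. For each embedding $\sigma:\F\to\C$ the curve $X_\sigma$ carries a unique conformal metric of curvature $\mp4$ with cone angle $2\pi\theta_i$ at $p_i$, or a cusp if $\theta_i=0$ \cite{He,Tr,LT}. This is the K\"ahler--Einstein metric, and its area is $\pi|V|/2$.

Given a model $(\mathcal X,\mathcal D)$ of $(X,\Delta)$ over $\mathcal O_\F$, let $\overline\K$ be its log canonical line bundle, equipped with these metrics. The \emph{canonical height} of Andreasson and Berman \cite{AB} is the normalized height of $\pm\K$ for the metrics rescaled to have area one:
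\begin{equation}\label{eq:can}
\pm\hat h_{\rm can}(\pm\K)=\frac{\overline\K^2}{2V[\F:\Q]}-\frac12\log\frac{\pi|V|}{2}.
\end{equation}
We shall compute the arithmetic self-intersection $\overline\K^2$, which makes sense whether or not $\pm\K$ is relatively ample.

\subsection{Motivation}
Let $\zeta(s,x)$ be the Hurwitz zeta function and $F(x)=\zeta(-1,x)+\zeta'(-1,x)$, the derivative being taken in $s$. The function $F$ is holomorphic off $]-\infty,0]$ and $\re F$ extends continuously to $\C$. By an \emph{exponent} we mean a number $\theta\in[0,1[\,\cup\; i\,]0,\infty[$. It is determined by the real number $\theta^2<1$. For a triple of exponents put
\begin{equation}\label{eq:Phi}
\Phi(\theta_1,\theta_2,\theta_3)=1+4F(1)+2\sum_{j=1}^3\sum_\pm F(1\pm\theta_j)-2\sum_{\pm,\pm,\pm}\re F\Big(\frac{1\pm\theta_1\pm\theta_2\pm\theta_3}{2}\Big).
\end{equation}
The main theorem of \cite{AB} concerns $\PP^1_\Z$ with the points $0,1,\infty$. Using \eqref{eq:can} and $F(x+1)=F(x)+x\log x-x$, both formulas in \cite[Thm 1.1]{AB} take the form
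\begin{equation}\label{eq:AB}
\overline\K^2=\Phi(\theta_1,\theta_2,\theta_3)+\sum_{i=1}^3(\theta_i-2\theta_i\log\theta_i).
\end{equation}
For other pairs, \cite[Section 5]{AB} gives the height as a limit of integrals over $X^N$. The evaluation of that limit rests on the Dotsenko--Fateev integral, and so is confined to three points on $\PP^1$ and to covers of such pairs. Our purpose is to remove the restrictions on the number of points and on the genus.

\subsection{Main results}

\subsubsection{Diagrams}
A \emph{diagram} consists of a connected trivalent graph with first Betti number $g$ and $m$ legs, whose edges are numbered $e=1,\dots,n$ ($n=3g-3+m$), together with an exponent $\theta_e$ and a number $s_e\in\C^*$ for each edge. The $i$-th leg carries the exponent $\theta_i$. Legs count as half-edges, and the two halves of an edge are written $h,\bar h$.

To each vertex attach a copy of $\PP^1$ with three marked points, one for each of its half-edges. For a half-edge $h$, fix a M\"obius coordinate $z=z_h$ which is $0$ at $h$ and $1,\infty$ at the other two points. If $\alpha,\beta,\gamma$ are the exponents at $0,1,\infty$, set
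\begin{equation}\label{eq:u}
u_h=z\left(\frac{f_\alpha(z)}{f_{-\alpha}(z)}\right)^{1/\alpha},\qquad
f_\alpha(z)={}_2F_1\Big(\frac{1+\alpha+\beta+\gamma}2,\frac{1+\alpha+\beta-\gamma}2;1+\alpha;z\Big),
\end{equation}
taking the limit if $\alpha=0$. Then $u_h=z+O(z^2)$, with coefficients in $\Q(\alpha^2,\beta^2,\gamma^2)$.

A \emph{plumbing} of the diagram is a sequence of pointed surfaces $X_0,\dots,X_n$, where $X_0$ is the disjoint union of the spheres and $X_e$ arises from $X_{e-1}$ as follows. We require that, for the two halves of $e$, the germs $u_h,u_{\bar h}$ continue to coordinates on disjoint closed discs $\{|u_h|\le R_h\}$ and $\{|u_{\bar h}|\le R_{\bar h}\}$ in $X_{e-1}$, containing no other marked point, with $R_hR_{\bar h}=|s_e|$. We remove the open discs and glue the boundaries by $u_hu_{\bar h}=s_e$. The final curve $X_n$, with weight $w_i$ at the $i$-th leg, is also called a plumbing of the diagram.

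Define infinite symmetric matrices $A$ and $S$, indexed by pairs $(h,a)$ with $h$ a half-edge and $a\ge1$. For $h,k$ at the same vertex, expand near the corresponding pair of points
\[
\frac{dz\,dz'}{(z-z')^2}=\Big(\frac{\delta_{hk}}{(u_h-u_k')^2}+\sum_{a,b\ge1}A_{(h,a),(k,b)}\,u_h^{a-1}u_k'^{\,b-1}\Big)du_h\,du_k'.
\]
For the halves of an edge $e$ put $S_{(h,a),(\bar h,a)}=-s_e^a/a$. All other entries are zero. Then
\[
L=\log\det(1-AS)
\]
is a power series in $s_1,\dots,s_n$, whose coefficients are rational functions over $\Q$ of the squared exponents. Its \emph{iterated sum} is obtained by summing first over the powers of $s_1$, then over those of $s_2$, and so on. Writing $\Phi_v$ for the value of $\Phi$ on the triple at the vertex $v$, we put
\begin{equation}\label{eq:H}
\begin{aligned}
W&=\sum_v\Phi_v+2\pi\sum_e\im\theta_e,\\
H&=W+\sum_i(\theta_i-2\theta_i\log\theta_i)+\sum_e(1-\theta_e^2)\log|s_e|+12\re L .
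\end{aligned}
\end{equation}

In a triple of real exponents $\alpha,\beta,\gamma$, call $\gamma$ a \emph{flare} if $\alpha+\beta-\gamma>1$. A triple is \emph{hyperbolic} if it has a non-real entry, or has sum less than $1$, or contains a flare. It is \emph{spherical} if it is real, has sum greater than $1$, and $\alpha+\beta-\gamma<1$ in every ordering. A diagram is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item If $V<0$, the triple at each vertex is spherical. If $V>0$, each triple is hyperbolic, no leg is a flare, and exactly one half of each edge with real exponent is a flare.
\item For each edge,
\begin{equation}\label{eq:adm}
\log|s_e|=\partial W/\partial(\theta_e^2).
\end{equation}
\end{itemize}
At $\theta_e=0$ the derivative is taken from the side $\theta_e^2>0$. Since $F'=\log\Gamma-\frac12\log2\pi$, equation \eqref{eq:adm} gives $|s_e|$ in terms of Gamma functions. An admissible diagram on a given graph thus has $2n$ real parameters, $\theta_e^2$ and $\arg s_e$, as many as the pointed curve has real moduli.

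\subsubsection{The formula in any genus}
Let $X_\sigma$ be a plumbing of a diagram. The gluing circles generate a Lagrangian direct summand $\Lambda$ of $H_1(X_\sigma,\Z)$; a circle that meets a disc removed at a later step is first pushed off that disc. If $a_1,\dots,a_g$ is a basis of $\Lambda$, we define norms on $\det H^0(X_\sigma,K)$ and on the cotangent lines at the $p_i$ by
\begin{equation}\label{eq:norms}
\|\eta_1\wedge\dots\wedge\eta_g\|=\Big|\det\Big(\frac1{2\pi i}\oint_{a_j}\eta_k\Big)\Big|,\qquad \|du_i\|=1 .
\end{equation}
After a finite extension of $\F$, which does not affect \eqref{eq:can}, the pointed curve has a stable model $(\mathcal X,P_1,\dots,P_m)$. Let $\lambda$ be the determinant of its Hodge bundle, $\psi_i$ the cotangent line along $P_i$ and $\delta_{\mathfrak p}$ the number of geometric nodes over $\mathfrak p$, counted with their thickness.

\begin{thm}\label{thm:main}
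Let $(X,\Delta)$ be as above.
\begin{enumerate}
\item Each $(X_\sigma,\Delta_\sigma)$ is a plumbing of an admissible diagram.
\item For any such diagram the iterated sum $L$ converges, so that \eqref{eq:H} defines a number $H_\sigma$.
\item For any choice of these diagrams, the stable model with $\mathcal D=\sum w_iP_i$ satisfies
\begin{equation}\label{eq:main}
\overline\K^2=12\,\widehat{\deg}\,\overline\lambda+\sum_i(1-\theta_i^2)\,\widehat{\deg}\,\overline\psi_i-\sum_{\mathfrak p}\delta_{\mathfrak p}\log N(\mathfrak p)+\sum_\sigma H_\sigma ,
\end{equation}
where $\lambda$ and $\psi_i$ carry the norms \eqref{eq:norms}.
\end{enumerate}
\end{thm}

For another model, with log canonical bundle $\K'$, one adds $(\K'-\K)\cdot(\K'+\K)$. This is a finite sum of intersection numbers on closed fibres \cite[Lemma 2.4]{AB}. When $(g,m)=(0,3)$ there are no edges and \eqref{eq:main} is \eqref{eq:AB}, which is an input to our proof. When $n>0$ the formula is not a finite closed form: it contains the series $L$, and the parameters of the diagram depend transcendentally on the curve. However, neither the formula nor the conditions on the diagram refer to the K\"ahler--Einstein metric.

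\subsubsection{Log pairs on $\PP^1_\Z$ with any number of components}
In genus zero all terms can be read off from $A$ and $S$. For distinct legs $i,j$, let $B_{ij}$ be the entry of $(1-AS)^{-1}A$ in position $(i,1),(j,1)$. Choose real numbers $c_{ij}=c_{ji}$ with $\sum_{j\ne i}c_{ij}=1-\theta_i^2$, as is possible since $m\ge3$.

\begin{cor}\label{cor:P1}
Let $p_i=(a_i:b_i)$ with $a_i,b_i$ coprime integers, put $d_{ij}=a_ib_j-a_jb_i$, and let $\mathcal D$ be the closure of $\Delta$ in $\PP^1_\Z$. For any admissible diagram with plumbing $(\PP^1,\Delta)$, the iterated sums $B_{ij}$ converge and
\[
\overline\K^2=H-\sum_{i<j}c_{ij}\log|B_{ij}|+2\sum_{i<j}(w_iw_j-c_{ij})\log|d_{ij}| .
\]
The diagram is related to the cross-ratios of the points by $B_{ij}B_{kl}/(B_{ik}B_{jl})=\big(d_{ik}d_{jl}/(d_{ij}d_{kl})\big)^2$.
\end{cor}

\subsubsection{A variational formula}
For large weights, and in particular for $\Delta=0$, the graph can be prescribed and \eqref{eq:adm} can be replaced by a maximization.

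\begin{thm}\label{thm:max}
Assume that $V>0$, $n\ge1$ and $w_i>1/2$ for all $i$. Fix any graph and consider the diagrams on it with
\[
\theta_e^2<0,\qquad\log|s_e|\le\partial W/\partial(\theta_e^2)\qquad\text{for all }e.
\]
Each of them has a natural plumbing, and $L$ converges absolutely. The number $\overline\K^2$ is the maximum of the right hand side of \eqref{eq:main} over all choices of such diagrams with natural plumbing $(X_\sigma,\Delta_\sigma)$. The maximum is attained precisely when all the diagrams are admissible.
\end{thm}

\subsection{Relation to earlier work}
The archimedean part of the height is a form of the classical Liouville action. For four points on the sphere, A.~and Al.~Zamolodchikov \cite{ZZ} predicted from quantum Liouville theory that this action splits into two three-point actions and the real part of a holomorphic function. The prediction was tested numerically in \cite{HJP}; see \cite{Te,Fi} for related gluing constructions. Our formula has this shape, but we neither use nor prove any statement about conformal blocks. The three-point action with imaginary exponents was computed, up to an additive constant, by Hadasz and Jask\'olski \cite{HJ}. The coordinates \eqref{eq:u} and the device of capping with flat cylinders appear there. Inserting flat cylinders is Thurston's grafting, which McMullen \cite{Mc} combined with twisting into a holomorphic family. The matrices $A$ and $S$ come from the sewing calculus of Yamada \cite{Ya} and Mason--Tuite \cite{MT}.

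Geodesic pants decompositions exist when all cone angles are less than $\pi$ \cite{DP,TWZ}, but not in general (compare \cite{AN}). To reach all weights we replace geodesics by closed curves of constant geodesic curvature. Such curves were considered on spherical cone surfaces in \cite{MW}. Their existence is proved in Section \ref{sec:circles}; one case of the construction is a version of the merging of two cone points used by Alexandrov and Thurston \cite{Th}.

\section{Setup}

From now on, until Section \ref{sec:proofs}, $X$ denotes a compact Riemann surface and $D$ the sum of its marked points. We write metrics additively, $\phi=-\log\|\cdot\|^2$, and put $dd^c=\frac i{2\pi}\partial\bar\partial$ and $dA=\frac i2dz\wedge d\bar z$.

\subsection{The Deligne pairing and Mumford's isomorphism}
The arithmetic self-intersection of a metrized line bundle is the arithmetic degree of its Deligne pairing with itself \cite{De}. For rational sections $a,b$ of metrized line bundles $M,N$ on $X$, with disjoint divisors,
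\begin{equation}\label{eq:del}
\log\|\langle a,b\rangle\|=\log\|a\|(\operatorname{div}b)+\int_X\log\|b\|\,dd^c\phi_M .
\end{equation}
We use this for continuous, piecewise smooth metrics, and extend it bilinearly to $\R$-line bundles. If $E(\phi)$ is minus the logarithm of the norm of a fixed generator of $\langle M,M\rangle$, then
\begin{equation}\label{eq:change}
E(\phi_1)-E(\phi_0)=\frac12\int_X(\phi_1-\phi_0)(dd^c\phi_1+dd^c\phi_0).
\end{equation}
As in \cite[Section 2]{AB}, this extends $E$ to semipositive metrics of finite energy, continuously along decreasing sequences.

For smooth curves there is a functorial isomorphism $\langle\omega,\omega\rangle\simeq12\lambda$. Combined with adjunction along the marked sections, it extends to an isomorphism
\begin{equation}\label{eq:mum}
\langle\omega(D),\omega(D)\rangle\simeq12\lambda+\sum\psi_i-\delta
\end{equation}
on the stack $\overline{\mathcal M}_{g,m}$ over $\Z$, where $\delta$ is the boundary divisor \cite{Mu,De,Kn,Fr}. The restrictions of $\omega(D)$ and $\mathcal O(p_i)$ to $p_i$ are the trivial bundle and $-\psi_i$. Since $\Delta=D-\sum\theta_ip_i$, we get
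\begin{equation}\label{eq:mum2}
\langle\omega(\Delta),\omega(\Delta)\rangle\simeq12\lambda+\sum(1-\theta_i^2)\psi_i-\delta .
\end{equation}

Suppose that a Lagrangian summand $\Lambda\subset H_1(X,\Z)$ and coordinates $u_i$ at the marked points are given. Let $\Omega\in\lambda$ have period determinant $\pm1$ in \eqref{eq:norms}. For a metric on $\omega$, $\omega(D)$ or $\omega(\Delta)$, the symbol $E$ will refer respectively to the generator
\[
\Omega^{12},\qquad\Omega^{12}\otimes\bigotimes du_i,\qquad\Omega^{12}\otimes\bigotimes du_i^{\,1-\theta_i^2}.
\]
If $X$ is disconnected we sum over its components.

Let $B$ be the symmetric bidifferential on $X$ with zero periods on $\Lambda$ whose only pole is the standard double pole on the diagonal. Its projective connection $R$ is defined by
\[
B=\Big(\frac1{(z-z')^2}+\frac16R(z)+o(1)\Big)dz\,dz'\qquad(z'\to z).
\]
Let $\phi_0$ be a metric on $\omega$ coming from a smooth metric of curvature $4$, $0$ or $-4$ on $X$, and let $R_0=\phi_{0,zz}-\frac12\phi_{0,z}^2$ be the Schwarzian derivative of its developing map. We shall use the following known variational formula: the holomorphic derivative in the direction of a Beltrami differential $\mu$ is
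\begin{equation}\label{eq:ZT}
\partial_\mu E(\phi_0)=\frac1\pi\int_X(R-R_0)\,\mu\,dA .
\end{equation}
Indeed, by Deligne's isometry \cite{De}, $E(\phi_0)$ is a constant plus six times $\log\big(\det'\triangle/(\operatorname{Area}\cdot\det\im\Pi)\big)$, where $\triangle$ is the Laplacian and $\Pi$ the period matrix. For $g\ge2$, Zograf and Takhtajan \cite{ZT} showed that the derivative of this logarithm is $\frac1{6\pi}\int(R-R_0)\mu\,dA$. For $g=0$ both sides of \eqref{eq:ZT} vanish. For $X=\C^*/q^\Z$ it follows from $E(\phi_0)=\log|q\prod(1-q^k)^{24}|$ and $R-R_0=-\frac12E_2(q)(dz/z)^2$, where $E_2$ is the Eisenstein series.

\subsection{Geometric surfaces}
Fix $\epsilon=\pm1$, which will be the sign of $V$. A metric of curvature $-4\epsilon$ is locally given by $\|d\xi\|=1-\epsilon|\xi|^2$, and the local coordinates $\xi$ define a projective structure. A rotationally symmetric metric $\|du/u\|=\rho(t)$, $t=\log|u|$, has this curvature precisely when $\rho'^2-\rho\rho''=4\epsilon$. Then
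\begin{equation}\label{eq:rho}
\rho''=\theta^2\rho,\qquad\rho'^2-\theta^2\rho^2=4\epsilon
\end{equation}
for a real constant $\theta^2$, and $u^\theta$ (or $\log u$ if $\theta=0$) is a projective chart. The curve $\{\log|u|=t\}$ has length $2\pi/\rho$ and geodesic curvature $-\rho'$. The solutions of \eqref{eq:rho}, with a maximal interval $I$ of positivity, are listed below. The list defines the number $\tau$.
\[
\begin{array}{lllll}
\epsilon=-1:&\text{cone}&\theta>0&\rho=\frac2\theta\cosh\theta(t-\tau)&I=\R\\[2pt]
\epsilon=1:&\text{cone or cusp}&\theta\ge0&\rho=\frac2\theta\sinh\theta(\tau-t)&I=\,]-\infty,\tau[\\[2pt]
&\text{funnel}&\theta^2<0&\rho=\frac2\theta\sinh\theta(\tau-t)&I=\,]\tau-\pi/|\theta|,\tau[\\[2pt]
&\text{flare}&\theta\ge0&\rho=\frac2\theta\sinh\theta(t-\tau)&I=\,]\tau,\infty[
\end{array}
\]

A \emph{geometric surface} consists of the following data.
\begin{itemize}
\item A compact Riemann surface $X$ with marked points, each component of which satisfies $2g-2+m>0$.
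\item For each marked point $a$, an entry $(\theta_a,\tau_a,\rho_a,I_a)$ of the list with $\theta_a^2<1$, and a coordinate disc $\{\log|u_a|\le t_a\}$ centred at $a$ with $t_a\in I_a$. These discs are disjoint.
\item A metric of curvature $-4\epsilon$ on $Y=X\setminus\bigcup_a\{\log|u_a|\le\inf I_a\}$, given by $\rho_a$ on the part of the disc at $a$ that lies in $Y$.
\end{itemize}
We denote the whole structure by $Y$, and we allow the $t_a$ to be changed. The metric is complete once the cone points are added, and the projective structure extends to $X\setminus D$. By the usual normal forms at a cone point and at a cusp, the K\"ahler--Einstein metric of $(X,\Delta)$ defines a geometric surface.

An \emph{$a$-disc} is a closed disc $\{\log|u_a|\le t\}$ in $X$ to which $u_a$ continues as a coordinate and which contains no other marked point. A \emph{circle} is a smooth simple closed curve $c\subset Y$ of constant geodesic curvature. By Fermi coordinates the metric is rotationally symmetric near $c$. If $c$ has length $\ell$ and curvature $k$, the constant in \eqref{eq:rho} is
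\begin{equation}\label{eq:thetac}
\theta(c)^2=(k^2-4\epsilon)(\ell/2\pi)^2 .
\end{equation}
We call $c$ \emph{essential} if it bounds no disc in $X$ with at most one marked point.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item A single-valued projective vector field on a punctured neighbourhood of $a$ is a multiple of $u_a\partial/\partial u_a$.
\item For an $a$-disc one has $t<\sup I_a$. If $t\in I_a$, its boundary lies in $Y$ and the metric there is given by $\rho_a$.
\item A non-essential circle $c$ with $\theta(c)^2<1$ bounds an $a$-disc for some $a$, and $\theta(c)^2=\theta_a^2$. It bounds no disc without marked points.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The projective vector fields are spanned by $u^{1+k\theta}\partial_u$, $k=0,\pm1$, or by $u(\log u)^k\partial_u$, $k=0,1,2$, if $\theta=0$. An exponent is never a non-zero integer.

(2) The functions $\rho_a$ continue the norm $\|\cdot\|$ real-analytically, with a sign, to $X\setminus D$, and $Y$ is a union of components of the set where it is non-zero. By analytic continuation it is given by $\rho_a$ on any $a$-disc. If $t\ge\sup I_a$, the annulus $\{\log|u_a|\in I_a\}$ would be a component of $Y$. This contradicts $2g-2+m>0$.

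(3) Suppose that $c$ bounds a disc with at most one marked point. The generator of the rotations near $c$ is a projective vector field. It continues to the disc minus its marked point, and by (1) it extends holomorphically by zero to that point. Being tangent to $c$ and non-zero there, it generates a group of rotations of the disc. In the linearizing coordinate $u$, the projective structure has Schwarzian $(1-\theta(c)^2)/2u^2$ near $c$, and hence everywhere. So the centre is a marked point $a$, $u$ is a multiple of $u_a$, and $\theta(c)^2=\theta_a^2$.
\end{proof}

\subsection{The renormalized energy}
\emph{Truncate} a geometric surface by setting $\|du_a/u_a\|=\rho_a(t_a)$ on the whole disc $\{\log|u_a|\le t_a\}$. This gives a continuous, piecewise smooth metric $\phi_t$ on $\omega(D)$. Define
\begin{equation}\label{eq:ren}
\cH(Y)=E(\phi_t)+\sum_a\Big(\frac{\rho_a'}{\rho_a}(t_a)+\theta_a^2(2\tau_a-t_a)\Big).
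\end{equation}

\begin{lem}\label{lem:ren}
The number $\cH(Y)$ does not depend on the $t_a$. If $Y$ is given by the K\"ahler--Einstein metric $\phi_{\rm KE}$ on $\omega(\Delta)$, then
\[
E(\phi_{\rm KE})=\cH(Y)+\sum_i(\theta_i-2\theta_i\log\theta_i).
\]
\end{lem}

\begin{proof}
For a radial weight $\phi$ the measure $dd^c\phi$ pushes forward to $\frac12\phi''dt$. So \eqref{eq:change} and an integration by parts give $\partial E/\partial t_a=\frac14\phi'^2=(\rho_a'/\rho_a)^2$. By \eqref{eq:rho} this equals $\theta_a^2-(\rho_a'/\rho_a)'$, which proves the first claim.

For the second, metrize $\mathcal O(p_i)$ by $\|1\|=|u_i|e^{-t_i}$ on the $i$-th disc and $\|1\|=1$ elsewhere. Together with $\phi_t$ this gives a metric $\tilde\phi_t$ on $\omega(\Delta)=\omega(D)-\sum\theta_i\mathcal O(p_i)$. All curvatures vanish on the open discs, so \eqref{eq:del} gives
\[
E(\tilde\phi_t)=E(\phi_t)+\sum_i\big(2\theta_i\log\rho_i(t_i)+\theta_i^2t_i\big)
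=\cH(Y)+\sum_i\Big(2\theta_i\log\rho_i-\frac{\rho_i'}{\rho_i}+2\theta_i^2(t_i-\tau_i)\Big).
\]
Let $t_i\to-\infty$. At a cone point $\rho_i\sim\theta_i^{-1}e^{\theta_i(\tau_i-t_i)}$ and $\rho_i'/\rho_i\to-\theta_i$, while at a cusp $\rho_i'/\rho_i\to0$. So the $i$-th summand tends to $\theta_i-2\theta_i\log\theta_i$. Near the cone points $\tilde\phi_t\to\phi_{\rm KE}$ uniformly, with curvature of bounded mass. Near the cusps $\tilde\phi_t$ is semipositive and decreases to $\phi_{\rm KE}$. Hence $E(\tilde\phi_t)\to E(\phi_{\rm KE})$.
\end{proof}

\section{Circles on surfaces of constant curvature}\label{sec:circles}

\begin{prop}\label{prop:circle}
Every connected geometric surface, other than a sphere with three marked points, contains an essential circle $c$ with $\theta(c)^2<1$.
\end{prop}

\begin{proof}
If there are no cone points or cusps, $Y$ is a complete smooth hyperbolic surface and an essential simple closed geodesic will do. So assume there is a cone point or a cusp. Call a marked point $a$ \emph{convex} if some $a$-disc is bounded by a circle on which $\rho_a'<0$. Cone points and cusps are convex, and flares are not. Choose a convex point $a$ for which $\theta_a^2$ is smallest, and write $\theta,\rho,u$ for its data.

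\emph{Step 1: the maximal disc.} Let $T$ be the supremum of the $t$ for which an $a$-disc exists. Suppose that $T=\sup I_a$. If $\epsilon=1$, the annulus $\{\log|u|\in I_a\}$ is complete at its outer end, and so is all of $Y$. If $\epsilon=-1$, then $X$ contains a copy of $\C$ with one marked point. Both contradict $2g-2+m>0$. Thus $T\in I_a$, and we rescale $u$ so that $T=0$. If $a$ is a funnel, then $\rho$ is concave, so $\rho'(0)<0$ and
\begin{equation}\label{eq:room}
]-\pi/(2|\theta|),0]\subset I_a .
\end{equation}
By completeness the inverse $j$ of $u$ extends continuously to $|u|\le1$. If $j(\{|u|=1\})$ contains no cone point, $j$ continues across the unit circle as a local isometry. By maximality it is then not injective on that circle. After a rotation, one of the following holds:
\begin{itemize}
\item[(A)] $j(-1)$ is a cone point $b\ne a$;
\item[(B)] $j$ is an immersion near $|u|=1$, and $j(e^{i\beta})=j(e^{-i\beta})$ for some $0<\beta\le\pi/2$.
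\end{itemize}

\emph{Step 2: arcs in the maximal disc.} Put $y=\log u$ and use the projective chart $v=\frac2\theta\tanh\frac{\theta y}2$. For $0<\beta\le\pi$ write $v(\pm i\beta)=\pm iv_0$, where $v_0>0$. For $0<\varphi\le\pi/2$, let $C(\beta,\varphi)$ be the circular arc in $\re v\le0$ joining $\pm iv_0$ and meeting the segment between them at the angle $\varphi$. We claim that if
\begin{equation}\label{eq:cond}
\theta^2\le0,\qquad\text{or}\qquad\theta>0\ \text{ and }\ \theta\beta+\varphi<\pi,
\end{equation}
then the interior of this arc lies in the sector $\{\re y<0,\ |\im y|<\beta\}$ and in $Y$.

If $\theta^2\le0$, the lines $\im y=\pm\beta$ are mapped into $\{\pm\im v\ge v_0\}$, whereas the arc lies in $|v|\le v_0$. For a funnel, moreover, $v_0<2/|\theta|$, and the disc $|v|<2/|\theta|$ corresponds to the strip $|\re y|<\pi/(2|\theta|)$. So \eqref{eq:room} applies. If $\theta>0$, use the chart $e^{\theta y}$, in which the sector is a Euclidean sector with vertex $0$, corresponding to $v=-2/\theta$. The midpoint of the arc is $v=-\frac2\theta\tan\frac{\theta\beta}2\tan\frac\varphi2$, which lies in the sector by \eqref{eq:cond}. A circle meets a line at most twice, with multiplicity. Each half of the arc starts in the sector and reaches the end of a bounding radius either from inside the sector or tangentially. It therefore does not meet that radius elsewhere. This proves the claim.

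Being circular in a projective chart, the arc has constant geodesic curvature $k$. If $k^2>4\epsilon$, it develops onto a proper subarc of a closed metric circle of length $2\pi/\sqrt{k^2-4\epsilon}$. So the expression \eqref{eq:thetac}, formed with the length of the arc, is always less than $1$.

\emph{Step 3: case (A).} The embedded disc occupies the angle $\pi$ at $b$, so $\theta_b\ge1/2$. Also $\theta_b^2\ge\theta^2$, by the choice of $a$. Put $\varphi=\pi(1-\theta_b)$ and suppose first that $\theta_b^2>\theta^2$. Then \eqref{eq:cond} holds with $\beta=\pi$, and $C(\pi,\varphi)$ closes up to a simple loop through $b$, surrounding $a$. Its angle at $b$ is $\pi-2\varphi$ on the side of $a$, and therefore $2\pi\theta_b-(\pi-2\varphi)=\pi$ on the outer side. Seen from the outer side, the loop is thus a smooth closed curve of constant geodesic curvature. A nearby parallel curve on that side is a circle $c$ bounding a disc whose marked points are $a$ and $b$. Parallel curves share the constant in \eqref{eq:rho}, so $\theta(c)^2<1$. Since $Y$ is not a three-pointed sphere, $c$ is essential.

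If $\theta_b=\theta$, the arc passes through the vertex of the sector. It closes up to a bigon with vertices $a$ and $b$, which collapses to the radius from $a$ to $b$ if $\theta=1/2$. Both outer angles equal $\pi$, and we conclude in the same way.

\emph{Step 4: case (B).} At the point of contact, two sheets of the disc with the same boundary curvature touch from opposite sides without overlapping. Hence $\rho'(0)\le0$. If $\rho'(0)=0$, the boundary is a geodesic, so that $j(e^{i(\beta-x)})=j(e^{i(x-\beta)})$ for all real $x$. Near $x=\beta$ this is impossible for an immersion. Thus $\rho'(0)<0$.

The two radii ending at the point of contact join to form a geodesic. The arc $C(\beta,\pi/2)$ satisfies \eqref{eq:cond} and is tangent to this geodesic at both ends. It therefore closes up to a circle $c$, with $\theta(c)^2<1$. As $c$ lies in the sector and is tangent to its sides, it curves towards the side that faces away from $a$.

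Suppose that $\theta^2\le1/4$. Then \eqref{eq:cond} also holds for the complementary sector, with $\pi-\beta$ in place of $\beta$, and we obtain a second circle $c'$ with $\theta(c')^2<1$. Pushed slightly apart, $c$ and $c'$ bound an annulus whose only marked point is $a$. By Lemma \ref{lem:basic}(3) neither bounds an unmarked disc. If both were non-essential, each would therefore bound a once-marked disc outside the annulus, and $Y$ would be a three-pointed sphere. So one of them is essential.

Suppose finally that $\theta>1/2$. We claim that $\theta(c)^2<1/4$. We may assume $\theta(c)^2>0$, so that the arc develops into a metric circle. Its centre, the vertex $a$ and an endpoint of the arc form a triangle with a right angle at the endpoint and the angle $\pi\theta(c)$ at the centre. In hyperbolic geometry the latter angle is acute. In spherical geometry it is acute because $\rho'(0)<0$ means that the opposite side is shorter than a quarter of a great circle. This proves the claim. If $c$ were not essential, it would bound an $x$-disc with $\theta_x^2<1/4$, by Lemma \ref{lem:basic}(3). Then $x\ne a$, so the disc lies on the side towards which $c$ curves, and $x$ is convex. This contradicts the choice of $a$.
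\end{proof}

\section{Three marked points and the Hurwitz zeta function}

\begin{prop}\label{prop:three}
Geometric surfaces on $\PP^1$ with three marked points correspond bijectively, through their exponents, to spherical triples if $\epsilon=-1$ and to hyperbolic triples if $\epsilon=1$. The two meanings of ``flare'' agree. If the coordinates are normalized by $du_j=dz_j$ at the marked points, then $u_j$ is given by \eqref{eq:u} and
\begin{equation}\label{eq:three}
\cH(Y)=\Phi(\theta_1,\theta_2,\theta_3),\qquad\tau_j=\partial\Phi/\partial(\theta_j^2).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the coordinates.} Place the points at $0,1,\infty$. The Schwarzian of the projective structure is determined by its three double poles:
\[
Q=\frac{1-\theta_1^2}{2z^2}+\frac{1-\theta_2^2}{2(1-z)^2}+\frac{1-\theta_1^2-\theta_2^2+\theta_3^2}{2z(1-z)} .
\]
The equation $y''+\frac12Qy=0$ has the solutions $y_\pm=z^{(1\pm\theta_1)/2}(1-z)^{(1+\theta_2)/2}f_{\pm\theta_1}(z)$. So \eqref{eq:u} puts the projective structure in normal form, and it equals $u_1$ by Lemma \ref{lem:basic}(1). The vector field $u_1\partial_{u_1}=\xi(z)\partial_z$ solves the linear equation $\xi'''+2Q\xi'+Q'\xi=0$. In the recursion for its Taylor coefficients one divides only by $k(k^2-\theta_1^2)$, $k\ge1$. Thus these coefficients are rational in the $\theta_j^2$, and $\xi$ depends analytically on the $\theta_j^2$ on any disc avoiding $1$ and $\infty$.

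\emph{Step 2: three cone points.} In this case $Y$ is a K\"ahler--Einstein metric. For $\epsilon=-1$ it exists precisely for spherical triples, and is unique \cite{LT}. The $dz_j$ generate the $\psi_j$ over $\Z$, so $E(\phi_{\rm KE})$ is the left hand side of \eqref{eq:AB}. Lemma \ref{lem:ren} now gives $\cH(Y)=\Phi$.

The norm $\|dz\|$ is proportional to $|y_-|^2-\epsilon e^{-2\theta_1\tau_1}|y_+|^2$. Expand $y_\pm$ in the two normalized Frobenius solutions at $z=1$. By Gauss' connection formula the two coefficients of $y_\pm$ are real, with product
\[
P_\pm=\Gamma(\theta_2)\Gamma(-\theta_2)\,\Gamma(1\pm\theta_1)^2\prod_{\eta,\eta'\in\{1,-1\}}\Gamma\Big(\frac{1\pm\theta_1+\eta\theta_2+\eta'\theta_3}2\Big)^{-1}.
\]
Since $\|dz\|$ is single-valued at $1$, the cross term vanishes: $P_-=\epsilon e^{-2\theta_1\tau_1}P_+$. Hence $2\theta_1\tau_1=\log|P_+/P_-|=\partial\Phi/\partial\theta_1$. This proves \eqref{eq:three} for three cone points. From now on $\epsilon=1$.

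\emph{Step 3: classification.} The continued norm $\|dz\|$ is given by a non-degenerate monodromy invariant Hermitian form $\mathsf h$ in the solutions of $y''+\frac12Qy=0$. If $\mathsf h'$ is another invariant form, the traceless part of $\mathsf h^{-1}\mathsf h'$ is a global projective vector field. By Lemma \ref{lem:basic}(1) it is holomorphic on $\PP^1$ with three zeros, so it vanishes. Thus $\mathsf h$ is unique up to scale, and the curvature fixes it up to sign. Now $Y$ is a component of $\{\mathsf h\ne0\}$ whose complement separates the three marked points from each other. There is only one such component, since any other component lies in one of the three complementary discs. So $Y$ is determined by its exponents. In particular it is invariant under $z\mapsto\bar z$.

The half $Y\cap\{\im z\ge0\}$, with the cone points added, is complete and simply connected. It has three geodesic sides, and its corners have angles $\pi\theta_j<\pi$. It is therefore isometric to a \emph{trilateral}: an intersection of three half-planes of the hyperbolic plane whose boundary lines $l_1,l_2,l_3$ each contribute a side. Conversely, the double of a trilateral is a geometric surface. The circles around its $j$-th marked point are the doubles of arcs orthogonal to the two lines other than $l_j$. If these lines have outer unit normals $n,n'$ in Minkowski space, then $\cos\pi\theta_j=-\langle n,n'\rangle$.

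The third point is a flare precisely when $l_1$ and $l_2$ meet, possibly at infinity, at a point cut off by $l_3$. The part cut off is a triangle with angles $\pi(1-\theta_1)$, $\pi(1-\theta_2)$ and $\pi\theta_3$, so $\theta_1+\theta_2-\theta_3>1$. If all exponents are real and there is no flare, the trilateral is a triangle, so $\sum\theta_j<1$. The four inequalities that arise in this way are mutually exclusive. Hence the triple is hyperbolic and the two meanings of ``flare'' agree.

All hyperbolic triples occur. After relabelling, either $\theta_1^2,\theta_2^2\le0$, or $\theta_1,\theta_2>0$ and $\theta_3^2$ is the smallest square. In the latter case hyperbolicity means that $\theta_3^2<(1-\theta_1-\theta_2)^2$. Fix $l_3$, and take lines $l_2,l_1$, far apart, that realize $\theta_1,\theta_2$ with $l_3$. Translate $l_1$ along $l_3$ towards $l_2$ for as long as there are three sides. Then $\theta_3^2$ runs continuously from $-\infty$ to $1$ in the first case, and to $(1-\theta_1-\theta_2)^2$ in the second.

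\emph{Step 4: analytic continuation.} Trilaterals form an open subset of the real-analytic manifold of triples of half-planes, and the $\theta_j^2$ are analytic on it. Every trilateral can be joined to a compact triangle, as follows. Fix an interior point, at distance $d_j$ from $l_j$. Move the lines outwards along the perpendiculars from this point, replacing $d_j$ by $\max(d_j,d)$ with $d$ increasing. A line that has not moved keeps its side, and a line at the least distance contributes a side near the foot of its perpendicular. Once the distances are equal, rotate the lines into symmetric position and make the common distance small.

By Step 2 it is now enough to show that $\cH-\Phi$ and $\tau_j-\partial\Phi/\partial(\theta_j^2)$ are analytic on the space of trilaterals. The form $\mathsf h$ spans the kernel of an analytic family of linear maps of constant rank, so it varies analytically. By Step 1 the same is true of the $u_j$ on neighbourhoods of the closed discs. For fixed $t_j$, it follows that $\rho_j$ and $E(\phi_t)$ are analytic.

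Near a trilateral without flares, $\tau_j$ is the first zero of $\rho_j$ to the right of $t_j$. This zero is simple, so $\tau_j$ and $\cH$ are analytic. No argument of $F$ in \eqref{eq:Phi} lies in $]-\infty,0]$, since that would require real exponents with sum at least $1$. The set of arguments is stable under conjugation, so the real parts may be omitted. Thus $\Phi$ is holomorphic and even in each $\theta_j$, and hence analytic in the $\theta_j^2$.

Near a trilateral whose third point is a flare, the first zero of $\rho_3$ to the left of $t_3$ is analytic. It equals $\tau_3$ for a flare and $\tau_3-\pi/|\theta_3|$ for a funnel. By \eqref{eq:ren}, the functions
\[
\tau_3+\partial(2\pi\im\theta_3)/\partial(\theta_3^2)\qquad\text{and}\qquad\cH+2\pi\im\theta_3
\]
are therefore analytic, as are $\tau_1,\tau_2$. At the flare, the two arguments $(1-\theta_1-\theta_2\pm\theta_3)/2$ lie in $]-1,0[$ and the others are positive. Near that interval
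\[
\re F(x)=\re\big(F(x+1)+x-x\log(-x)\big)+\pi|\im x| ,
\]
and the function in brackets is holomorphic. So $\Phi+2\pi\im\theta_3$ is analytic as well, and the two differences are analytic.
\end{proof}

\section{Variation of the energy under plumbing}

In this section we fix a diagram, not necessarily admissible or connected, and a plumbing $X_0,\dots,X_n$ of it. We write $q_e$ for a variable gluing parameter. On the neck of a glued edge $e$ with half $h$ we use the coordinate $y=\log u_h$, and $\av$ denotes the average over a circle $\re y=\text{const}$. Since $R(y)=u_h^2R(u_h)-\frac12$, the number
\[
\kappa_e=\av R(y)+\tfrac12
\]
is the coefficient of $u_h^{-2}$ in the Laurent series of $R(u_h)$. It is the same for both halves of $e$.

\subsection{Convergence of the series}
The surface $X_k$ can be plumbed along all remaining edges, with non-zero parameters in the polydisc
\[
U_k=\{|q_{k+1}|<|s_{k+1}|+\varepsilon,\ |q_e|<\varepsilon\ \text{ for }e>k+1\},
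\]
where $\varepsilon>0$ is small. Let $L_0(q_1,\dots,q_n)$ be the series $L$, and let $L_k$ be obtained from $L_{k-1}$ by substituting $q_k=s_k$.

\begin{lem}\label{lem:sew}
For $0\le k<n$ the series $L_k$ converges on $U_k$, and
\begin{equation}\label{eq:dL}
q_e\,\partial L_k/\partial q_e=-\kappa_e/6\qquad(e>k).
\end{equation}
In particular the iterated sum $L=L_n$ converges. Likewise the iterated sum $B_{ij}$ converges to $B(p_i,p_j)/du_i\,du_j$.
\end{lem}

\begin{proof}
First let all $q_e$ be small. The entries of $A$ are bounded by $C^{a+b}$, so the series below converge absolutely. Let $B_0$ be the bidifferential of $X_0$ and define forms $\beta_{h,a}$ by $B_0(x,u_h)=\sum_a\beta_{h,a}(x)u_h^{a-1}du_h$. Near the marked point $k$,
\begin{equation}\label{eq:beta}
\beta_{h,a}=\Big(a\,\delta_{hk}u_k^{-a-1}+\sum_bA_{(k,b),(h,a)}u_k^{b-1}\Big)du_k .
\end{equation}
Fix a point $x'$ away from the necks. The periods of $B$ around the necks vanish, so on each neck $B(\cdot,x')=\sum_{a\ne0}b_{h,a}u_h^{a-1}du_h$. The gluing relation gives $b_{h,-a}=-q_e^ab_{\bar h,a}$. In other words $b_{h,-a}=a(Sb)_{h,a}$, where $b=(b_{h,a})_{a\ge1}$; the entries at the legs play no role here. Hence
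\[
B(\cdot,x')-B_0(\cdot,x')-\sum_{h,a}(Sb)_{h,a}\beta_{h,a}
\]
extends holomorphically to each sphere, and vanishes. Comparing positive coefficients gives $b=\beta(x')+ASb$. We arrive at the sewing formula of \cite{Ya}:
\begin{equation}\label{eq:sew}
B(x,x')=B_0(x,x')+\beta(x)^{t}M\beta(x'),\qquad M=S(1-AS)^{-1}=M^t.
\end{equation}
Evaluation at two legs gives $B_{ij}$, since $A+AMA=(1-AS)^{-1}A$. Restricting to the diagonal and using \eqref{eq:beta}, we find $\kappa_e/6=2\sum_aa\,(MA)_{(h,a),(h,a)}$ for either half $h$ of $e$. On the other hand, differentiation of $\operatorname{tr}\log(1-SA)$ gives
\[
q_e\,\partial L_0/\partial q_e=-\sum_aa\big((MA)_{(h,a),(h,a)}+(MA)_{(\bar h,a),(\bar h,a)}\big).
\]
So \eqref{eq:dL} holds for $k=0$ near the origin.

Suppose that \eqref{eq:dL} holds for some $k$ near the origin. The Dehn twists in the necks preserve $\Lambda$, so $\kappa_e$ is single-valued and holomorphic on the complement of the coordinate hyperplanes in $U_k$. Its Laurent series there has no negative terms, because it is holomorphic near the origin. Thus the Taylor series of $\sum_eq_e\partial L_k/\partial q_e$ converges on $U_k$, and so does that of $L_k$. The identity \eqref{eq:dL} persists on $U_k$. Setting $q_{k+1}=s_{k+1}$ gives it for $k+1$ near the origin, and we conclude by induction. The same induction applies to $B(p_i,p_j)/du_i\,du_j$.
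\end{proof}

\subsection{The gluing formula}

\begin{prop}\label{prop:glue}
Let $\phi$ be a continuous, piecewise smooth metric on $\omega(D)$ over $X_{k-1}$. Assume that $\|du_h/u_h\|$ and $\|du_{\bar h}/u_{\bar h}\|$ are equal to one and the same constant on the two discs removed at step $k$. Then the induced metric $\phi'$ over $X_k$ satisfies
\[
E(\phi')=E(\phi)+\log|s_k|+12\re\big(L_k(0)-L_{k-1}(0)\big).
\]
\end{prop}

\begin{proof}
For $0<|q|\le|s_k|$ let $X(q)$ be obtained from $X_{k-1}$ by gluing only the edge $k$, with parameter $q$. It inherits a metric $\phi^q$, with a flat neck of length $\log|s_k/q|$. We first show that for $|q|<|s_k|$
\begin{equation}\label{eq:dE}
q\,\partial_qE(\phi^q)=-\av R(y),
\end{equation}
where $\partial_q$ is the holomorphic derivative. We work on the component containing the neck.

Give $\mathcal O(D)$ a metric that does not depend on $q$ and is trivial outside small discs around the marked points. Then $\phi^q$ induces a metric $\phi_1$ on $\omega$. By \eqref{eq:del}, $E(\phi^q)-E(\phi_1)$ is computed on these discs, and so is independent of $q$. Let $\phi_0$ be as in \eqref{eq:ZT}, depending smoothly on $q$ locally, and put $f=\phi_1-\phi_0$. By \eqref{eq:change},
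\begin{equation}\label{eq:dir}
E(\phi_1)-E(\phi_0)=\int f\,dd^c\phi_1+\frac1{2\pi}\int|f_z|^2dA .
\end{equation}
Cut $X(q)$ along a fixed circle $\re y=t_*$ in the neck. The result is the part of $X_{k-1}$ outside the discs $\log|u_h|<t_*$ and $\log|u_{\bar h}|<\log|q|-t_*$. Let a dot denote $q\partial_q$ at a fixed point of $X_{k-1}$, so that $\dot\phi_1=0$. Since $y=\log q-\log u_{\bar h}$, the value of $\dot f$ on the second boundary circle exceeds its value on the first by $f_y$. The second circle moves into the domain with speed $\frac12$. Differentiating \eqref{eq:dir} and applying Green's formula, we obtain
\[
q\partial_q\big(E(\phi_1)-E(\phi_0)\big)=\int\dot f\,dd^c\phi_0+\tfrac12\av\big(f_y(f_y+f_{\bar y})\big)-\tfrac12\av|f_y|^2
=-\int\dot\phi_0\,dd^c\phi_0+\tfrac12\av\phi_{0,y}^2 .
\]
Now $dd^c\phi_0=\frac1\pi\phi_{0,z\bar z}dA$ is a fixed multiple of $e^{\phi_0}dA$ and has constant total mass. Differentiating the mass gives $\int\dot\phi_0\,dd^c\phi_0=\av\phi_{0,y\bar y}$. This equals $\av\phi_{0,yy}$, because angular derivatives have average zero. Hence the expression above is $-\av R_0(y)$.

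The vector $q\partial_q$ is represented by the Beltrami differential $-\frac12\chi'(\re y)\,d\bar y/dy$, where $\chi$ increases from $0$ to $1$ across the neck. So \eqref{eq:ZT} gives $q\partial_qE(\phi_0)=\av(R_0-R)$, and \eqref{eq:dE} follows.

Apply Lemma \ref{lem:sew} to the diagram in which the edges after $k$ are cut into legs. It shows that the right hand side of \eqref{eq:dE} is $\frac12+6q\partial_qL_{k-1}(q,0,\dots,0)$. Therefore the real function
\[
E(\phi^q)-\log|q|-12\re L_{k-1}(q,0,\dots,0)
\]
is constant. By continuity this remains true at $q=s_k$, where $\phi^q=\phi'$.

It remains to show that $E(\phi^q)-\log|q|\to E(\phi)$ as $q\to0$. The family extends to a stable family with one node at $q=0$, and $q$ generates $\mathcal O(-\delta)$. By \eqref{eq:mum}, $\nu=q\,\Omega^{12}\otimes\bigotimes du_a$ generates the Deligne pairing near $q=0$, and $-\log\|\nu\|=E(\phi^q)-\log|q|$. The form $du_h/u_h$ generates the dualizing sheaf at the node and has constant norm, while the curvature is a fixed measure supported away from the node. So $\|\nu\|$ is continuous at $q=0$, by \eqref{eq:del}. Its value there is the norm in the Deligne pairing of the normalization $X_{k-1}$.

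Under the clutching map, the Deligne pairing and $\lambda$ pull back to those of the normalization, and $-\delta$ pulls back to $\psi_h+\psi_{\bar h}-\delta$. These identifications are defined over $\Z$ \cite{Kn,Fr}. They send $q$ to $du_h\otimes du_{\bar h}$. They send $\Omega$ to $\pm\Omega$, since for a non-separating node the additional normalized differential has residues $\pm1$. The source of the clutching map is smooth and proper over $\Z$ with connected fibres, so its only units are $\pm1$. Hence \eqref{eq:mum} pulls back to the corresponding isomorphism for the normalization, up to sign. Thus $-\log\|\nu\|=E(\phi)$ at $q=0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}
Say that two marked points $h,\bar h$ of a geometric surface \emph{match} with parameter $s$ if $\rho_{\bar h}(t)=\rho_h(\log|s|-t)$ and $I_{\bar h}=\log|s|-I_h$. By the list in Section 2.2 this amounts to three conditions: the exponents are equal; exactly one of the points is a flare when $\epsilon=1$ and $\theta$ is real; and
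\begin{equation}\label{eq:match}
\log|s|=\tau_h+\tau_{\bar h}\quad(\theta^2\ge0),\qquad\log|s|=\tau_h+\tau_{\bar h}-\pi/|\theta|\quad(\theta^2<0).
\end{equation}
By Proposition \ref{prop:three}, a diagram is therefore admissible precisely when its vertices are geometric surfaces, its legs are cone points or cusps, and the halves of each edge $e$ match with parameter $s_e$.

(1) Start from the K\"ahler--Einstein metric on $X_\sigma$. If some component is not a three-pointed sphere, cut it along the circle given by Proposition \ref{prop:circle}. Attach a disc to each side, using the rotationally symmetric coordinate near the circle, and mark its centre. Since the circle is essential and $\theta(c)^2<1$, the result is again a geometric surface, and the two new points match. The sum of $3g-3+m$ over the components drops by one. After $n$ steps only three-pointed spheres remain. Rescale the coordinates so that $du_h=dz_h$, and number the edges in the reverse order of the cuts. We obtain an admissible diagram with plumbing $(X_\sigma,\Delta_\sigma)$.

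(2) This is contained in Lemma \ref{lem:sew}.

(3) Take any admissible diagram with plumbing $X_0,\dots,X_n=X_\sigma$. Then $X_0$ carries a geometric surface $Y_0$, with $\cH(Y_0)=\sum_v\Phi_v$. Suppose that a geometric surface $Y_{k-1}$ on $X_{k-1}$ has been constructed, with the same data as $Y_0$ at the remaining marked points. Let $t_h,t_{\bar h}$ be the logarithms of the radii used at step $k$. By Lemma \ref{lem:basic}(2), $t_h<\sup I_h$ and $t_{\bar h}<\sup I_{\bar h}$. Since $t_h+t_{\bar h}=\log|s_k|$ and the points match, it follows that $t_h\in I_h$ and $t_{\bar h}\in I_{\bar h}$. So the metrics glue to a geometric surface $Y_k$ on $X_k$.

Truncate $Y_{k-1}$ at $t_h,t_{\bar h}$, and at discs disjoint from these around the other marked points. In \eqref{eq:ren} the two terms $\rho'/\rho$ for $h$ and $\bar h$ cancel. By \eqref{eq:match}, the remaining terms for these points add up to
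\begin{equation}\label{eq:edge}
\theta_k^2(2\tau_h+2\tau_{\bar h}-\log|s_k|)=\theta_k^2\log|s_k|-2\pi\im\theta_k .
\end{equation}
Here $\theta_k$ is the exponent of the edge. Proposition \ref{prop:glue} now gives
\[
\cH(Y_k)=\cH(Y_{k-1})+2\pi\im\theta_k+(1-\theta_k^2)\log|s_k|+12\re\big(L_k(0)-L_{k-1}(0)\big).
\]
The surface $Y_n$ has only cone points and cusps, with the angles prescribed by $\Delta$. By uniqueness it is the K\"ahler--Einstein metric. Summing over $k$, and using $L_0(0)=0$ and Lemma \ref{lem:ren}, we get
\begin{equation}\label{eq:local}
E(\phi_{\rm KE})=H_\sigma .
\end{equation}
The generator that defines $E$ has norm one for \eqref{eq:norms}. Taking arithmetic degrees in \eqref{eq:mum2} therefore gives \eqref{eq:main}.\qed

\subsection{Proof of Corollary \ref{cor:P1}}
Let $P_i$ be the closure of $p_i$ in $\PP^1_\Z$, and let $x_i$ be a M\"obius coordinate over $\Z$ vanishing on $P_i$. By adjunction,
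\[
\langle\K,\K\rangle=\langle\omega,\omega\rangle+\sum_i(1-\theta_i^2)P_i^*\omega+2\sum_{i<j}w_iw_j\langle P_i,P_j\rangle .
\]
The first term is trivialized over $\Z$ by $\langle\omega,\omega\rangle\simeq12\lambda$. The form $dx_i$ generates $P_i^*\omega$, and the canonical section of $\langle P_i,P_j\rangle$ has divisor $(d_{ij})$. So \eqref{eq:local} gives
\[
\overline\K^2=H-\sum_i(1-\theta_i^2)\log\Big|\frac{dx_i}{du_i}\Big|+2\sum_{i<j}w_iw_j\log|d_{ij}| .
\]
On $\PP^1$ we have $B=dx\,dx'/(x-x')^2$. Together with Lemma \ref{lem:sew}, this gives the statement about cross-ratios and the identity $|B_{ij}|\,d_{ij}^2=|dx_i/du_i|\,|dx_j/du_j|$. Hence the middle sum equals $\sum_{i<j}c_{ij}\log(|B_{ij}|d_{ij}^2)$.\qed

\subsection{Proof of Theorem \ref{thm:max}}
All cone angles are less than $\pi$. Hence there is a hyperbolic pair of pants with the given cone points or cusps and with geodesic boundary curves of any given lengths. Moreover, every topological pants decomposition of $(X_\sigma,\Delta_\sigma)$ is realized by disjoint closed geodesics \cite{DP,TWZ}. Cutting along these shows that $X_\sigma$ is a plumbing of an admissible diagram on the given graph, with all $\theta_e^2<0$.

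Now take any diagram as in the theorem and put $\log r_e=\partial W/\partial(\theta_e^2)$. By the uniqueness in Proposition \ref{prop:three}, the geometric surface at each vertex is such a pair of pants with discs attached along its geodesics. These are the disjoint discs $\{\log|u_h|\le\tau_h-\pi/(2|\theta_h|)\}$, and the product of the two radii belonging to $e$ is $r_e$. The \emph{natural plumbing} removes concentric subdiscs of them. It is defined, for all edges simultaneously, on a neighbourhood of the closed polydisc $\{|q_e|\le r_e\}$. The Laurent series argument in Lemma \ref{lem:sew} shows that $L$ converges absolutely there.

Let $\phi$ be the metric on $\omega(\Delta)$ over the plumbing that is hyperbolic on the pants and flat, with $\|du/u\|=2/|\theta_e|$, on the inserted cylinders. Truncate the vertices at the geodesics and near the legs, apply Proposition \ref{prop:glue} to each edge, and pass to the limit at the legs as in Lemma \ref{lem:ren}. The computation is that of \eqref{eq:local}, except that $r_e$ replaces $|s_e|$ in \eqref{eq:edge}. It gives
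\[
E(\phi)=H+\sum_e|\theta_e|^2\log\frac{r_e}{|s_e|}.
\]
The last sum is $2/\pi$ times the area of the cylinders. The pants have total area $\pi V/2$, which is the mass of the K\"ahler--Einstein area measure $\mu$. With $f=\phi-\phi_{\rm KE}$, the sum is therefore $\frac2\pi\int(e^f-1)\,d\mu$. Since $dd^c\phi_{\rm KE}=\frac2\pi\mu$, formula \eqref{eq:change} yields
\[
E(\phi_{\rm KE})-H=\frac1{2\pi}\int|f_z|^2dA+\frac2\pi\int(e^f-1-f)\,d\mu\ \ge0 .
\]
Equality holds precisely when $f=0$, that is, when $|s_e|=r_e$ for all $e$. By \eqref{eq:mum2}, the difference between the two sides of \eqref{eq:main} is the sum of these numbers over $\sigma$. This proves the theorem.\qed

\end{document}
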